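\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\mF{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\ii{\mathrm{i}}
\def\ep{\varepsilon}
\def\Cech{\v{C}ech\ }
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rank}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ \ }

\begin{document}

\title{Berry--Esseen bounds for Betti numbers\\ in the thermodynamic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
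\maketitle

\begin{abstract}
We study the rate of convergence in the central limit theorem of Yogeshwaran, Subag and Adler for the Betti number $\beta_k$ of a \Cech complex on about $n$ random points in $\mR^d$. If $d\le3$, or if $k\in\{0,d-1\}$, we prove the optimal rate $n^{-1/2}$ in Kolmogorov distance, for Poisson and binomial input and for every radius, critical radii included. For every other pair $(d,k)$ we construct observation windows, allowed by the original theorem, for which this rate fails. For all $d$ and $k$, the optimal rate holds after averaging over the intensity.

Instead of stabilization, the proofs use a normal approximation bound which is linear in the second differences of the Betti number. The main estimate bounds the second derivative of the expected number of percolation clusters on an arbitrary finite graph.
\end{abstract}

\noindent\textit{AMS Subject Classification.} Primary: 60D05, 60F05; Secondary: 60K35, 55U10.

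\noindent\textit{Keywords.} Betti numbers, Boolean model, Berry--Esseen theorem, percolation.

\section{Introduction}

Place a closed ball of radius $r$ around each point of a finite random set $\cX\subset\mR^d$, $d\ge2$, and form the Boolean model
\[
\cC_B(\cX,r)=\bigcup_{x\in\cX}B_x(r).
\]
This set has the homotopy type of the \Cech complex $\cC(\cX,r)$. In the thermodynamic regime a typical ball meets a bounded number of others, and each of the Betti numbers $\beta_0,\dots,\beta_{d-1}$ is of the order of the number $n$ of points.

Yogeshwaran, Subag and Adler \cite{YSA} proved that these Betti numbers are asymptotically normal. We ask whether the error has the order $n^{-1/2}$ familiar from sums of independent variables. The difficulty is that the effect of one point on $\beta_k$ can depend on points arbitrarily far away, and near a percolation threshold this dependence is not expected to decay quickly.

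After summarising the results and the literature, we fix notation in Section \ref{sec:prelim}. Section \ref{sec:normal} reduces the problem to a bound on second differences, and Section \ref{sec:networks} proves such a bound for finite graphs. The Berry--Esseen theorem and its converse are in Section \ref{sec:main}. The appendices contain quoted tools and two lemmas of a standard type.

\subsection{Summary of Results}

The central limit theorem of \cite{YSA} concerns a unit intensity Poisson process, or $n$ uniform points, in windows $B_n$ of volume $n$ which satisfy four conditions (A)--(D), recalled in Section \ref{sec:pp}. We determine exactly the pairs $(d,k)$, $0\le k\le d-1$, for which it always holds at the Berry--Esseen rate.

\begin{enumerate}
\item {\it The case $d\le3$ or $k\in\{0,d-1\}$:} For every $r>0$ and all such windows, the Kolmogorov distance to the normal law is of exact order $n^{-1/2}$ (Theorem \ref{thm:main}). This holds for Poisson and binomial processes, and also for non-uniform densities.

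\item {\it The case $d\ge4$ and $1\le k\le d-2$:} For every large $r$ there are windows satisfying (A)--(D) for which the distance, in the Poisson model, is at least $n^{-3/8-o(1)}$ along a subsequence (Theorem \ref{thm:counter}).

\item {\it All $d$ and $k$, on average:} For every radius and window, the distance has order $n^{-1/2}$ when averaged over the intensity of the Poisson process, or over binomial sample sizes between $n$ and $2n$ (Theorem \ref{thm:average}).
\end{enumerate}

In the Poisson model we normalise by the standard deviation. In the binomial model we normalise by the finite-$n$ de-Poissonized version of it, given in \eqref{eq:tau}. The windows in item 2 are complicated, and we do not decide whether the rate $n^{-1/2}$ holds at every intensity for cubes when $d\ge4$ and $1\le k\le d-2$.

The proofs begin by bounding the error by $n^{-3/2}$ times a weighted \emph{first} moment of the second differences of $\beta_k$. For distant points these differences are non-negative, so their integral is essentially a derivative in the intensity. This gives item 3. For item 1 the derivative must be bounded at every intensity. When the Betti number counts occupied or vacant components we do this by a recursion, in which most of the randomness is frozen and the remaining problem is shown to shrink. For item 2 we build into the window a matrix whose rank has a sharp threshold.

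\subsection{Some history}

The theorem of \cite{YSA} rests on the stabilization theory of Penrose and Yukich \cite{PY}, and its binomial part excluded an interval of radii. Hiraoka, Shirai and Trinh \cite{HST} extended the Poisson part to persistent Betti numbers, and Trinh \cite{Trinh} treated non-uniform densities below the percolation threshold. Krebs and Polonik \cite{KP} removed the restrictions on the radius, and Tada \cite{Tada} has recently treated other homology theories. These results give no rates, and we do not use them.

Optimal rates for rapidly stabilizing functionals follow from the second order Poincar\'e inequality of Last, Peccati and Schulte \cite{LPS}; see also \cite{LSY}. For slower stabilization, Lachi\`eze-Rey, Peccati and Yang \cite{LPY}, building on Chatterjee and Sen \cite{CS}, developed a two-scale method which gives a rate for $\beta_0$, though not $n^{-1/2}$. McAuley \cite{McA} obtains polynomial rates for component counts of Gaussian excursion sets, assuming decay of arm events. We know of no earlier rate for the higher Betti numbers of \Cech complexes that is valid at all radii.

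Several of our devices are borrowed. In Section \ref{sec:normal} these are Tikhomirov's differential equation for the characteristic function \cite{Tik}, smoothing by isolated configurations (cf.\ \cite{PP}), and Fourier conditioning on the number of points (cf.\ \cite{Holst}). The use of monotonicity there is in the spirit of Newman \cite{Newman}. In Section \ref{sec:networks}, the cluster fluctuation formula \eqref{eq:akn} is due to Aizenman, Kesten and Newman \cite{AKN}, and we use it in the form underlying Hutchcroft's two-ghost inequality \cite{Hut}. Shrinkage under random restrictions comes from circuit complexity (see \cite{HRY}, and \cite{DZ} for a link between that subject and percolation). The counterexample draws on the embedding of networks by Kolmogorov and Barzdin \cite{KB}, and on the realisation of codes as homology (cf.\ \cite{Portnoy}).

\subsection{Beyond the \Cech complex}

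All the results transfer to the alpha complex, which has the same homotopy type. Section \ref{sec:networks} involves no geometry at all. It implies that the number of clusters per vertex in bond percolation on $\mZ^d$ has a locally Lipschitz derivative in every dimension (Remark \ref{rem:kappa}).

\section{Preliminaries}
\label{sec:prelim}

\subsection{Topological Preliminaries}

The simplices of $\cC(\cX,r)$ are the subsets of $\cX$ whose balls have a common point. Homology has coefficients in a fixed field $\mF$. The nerve theorem identifies the homology of $\cC(\cX,r)$ with that of $\cC_B(\cX,r)$, compatibly with passing to subsets of $\cX$ (see \cite{BKRR}). By Alexander duality, $\beta_{d-1}+1$ is the number of components of $\mR^d\setminus\cC_B(\cX,r)$.

We scale space so that $r=1$, fix $0\le k\le d-1$, and write $\beta(\cX)=\beta_k(\cC(\cX,1))$. For a functional $F$ of finite sets, put
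\[
D_xF(\cX)=F(\cX\cup\{x\})-F(\cX),\qquad D^2_{xy}=D_xD_y .
\]
Also let $w_x(\cX)=1+\#(\cX\cap B_x(2))$.

\begin{lemma}
\label{lem:top}
We have $|D_x\beta|\le w_x^d$. If $|x-y|>2$, then $D^2_{xy}\beta\ge0$. If moreover $d=3$, then $D^2_{xy}\beta_1=D^2_{xy}\beta_0+D^2_{xy}\beta_2$.
\end{lemma}

\begin{proof}
Let $S_j$ be the number of $j$-simplices and $\mathcal B_j$ the space of $j$-boundaries, so that $\beta=S_k-\dim\mathcal B_{k-1}-\dim\mathcal B_k$. A new simplex changes $\beta$ by at most one, and only if its dimension is $k$ or $k+1$. Adding $x$ creates at most $\binom{w_x}{k+1}\le w_x^d$ such simplices.

If $|x-y|>2$, no simplex contains both points. Hence $D^2_{xy}S_j=0$, and $\mathcal B_j(\cX\cup\{x,y\})$ is the sum of $\mathcal B_j(\cX\cup\{x\})$ and $\mathcal B_j(\cX\cup\{y\})$. The intersection of these two spaces contains $\mathcal B_j(\cX)$, so $D^2_{xy}\dim\mathcal B_j\le0$. The last claim follows from $\beta_0-\beta_1+\beta_2=\sum_j(-1)^jS_j$.
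\end{proof}

A \emph{cubical set} is a finite union of closed faces, of any dimensions, of the unit cubes of $\mZ^d$. A face is \emph{maximal} if it lies in no larger face of the set. We write $A^{(s)}$ for the closed Euclidean $s$-neighbourhood of $A$.

\subsection{Point Process Preliminaries}
\label{sec:pp}

\begin{definition}
Let $\Lambda\ge1$. A measure $\mu=f\,dx$ on $\mR^d$, of total mass $n\in[1,\infty)$, is \emph{$\Lambda$-admissible} if $f\le\Lambda$ and there are at least $n/\Lambda$ disjoint balls of radius $5$ on which $f\ge1/\Lambda$.
\end{definition}

The windows of \cite{YSA} are bounded Borel sets $B_n$ with (A) $|B_n|=n$; (B) $\liminf B_n=\mR^d$; (C) $|(\partial B_n)^{(s)}|=o(n)$ for each $s>0$; and (D) diameter at most polynomial in $n$. By (A) and (C), Lebesgue measure on $B_n$, after scaling the radius to $1$, is $\Lambda(d,r)$-admissible for all large $n$. The inhomogeneous model of \cite{YSA} is also covered. There the intensity is $nf$, for a bounded and almost everywhere continuous density $f$, and $nr_n^d$ has a positive finite limit. Such an $f$ is bounded below on some ball, which gives admissibility for large $n$ with a fixed $\Lambda$.

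Let $\eta$ be a Poisson process with intensity measure $\mu$, and let $N$ be its number of points. When $n$ is an integer, let $\cX_n$ consist of $n$ independent points with law $\mu/n$. Put
\begin{equation}
\label{eq:tau}
\sigma^2=\Var\beta(\eta),\qquad \tau^2=\sigma^2-n^{-1}\Cov(\beta(\eta),N)^2 .
\end{equation}
With $\Phi$ the standard normal distribution function, the errors to be estimated are
\begin{align*}
\Delta(\mu)&=\sup_t\big|\P\{\beta(\eta)-\E\beta(\eta)\le t\sigma\}-\Phi(t)\big|,\\
\Delta^*(\mu)&=\sup_t\big|\P\{\beta(\cX_n)-\E\beta(\cX_n)\le t\tau\}-\Phi(t)\big| .
\end{align*}
Both will be controlled by
\[
\Gamma(\mu)=n+\iint\E\big[w_x(\eta)^{2d}\,|D^2_{xy}\beta(\eta)|\big]\,\mu(dx)\mu(dy).
\]
In statements about admissible measures, $c$ and $C$ denote positive constants depending only on $d$ and $\Lambda$. All moments of $w_x(\eta)$ are bounded uniformly in $x$, so the pairs with $|x-y|\le2$ contribute at most $Cn$ to $\Gamma(\mu)$.

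\section{Normal approximation for all Betti numbers}
\label{sec:normal}

\begin{lemma}
\label{lem:BE}
If $\mu$ is $\Lambda$-admissible, then $cn\le\tau^2\le\sigma^2\le Cn$ and
\[
cn^{-1/2}\ \le\ \Delta(\mu)\ \le\ C\,\Gamma(\mu)\,n^{-3/2}.
\]
If $n$ is an integer, the same bounds hold for $\Delta^*(\mu)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(\mu)$. Let $Z=(\beta-\E\beta,N-n)$ have covariance matrix $\Sigma$ and characteristic function $\phi$. Let $u\in[-\pi,\pi]^2$, put $G=u\cdot Z$, and let $F$ be either coordinate of $Z$. The covariance identity \eqref{eq:cov} and Lemma \ref{lem:top} give $\Sigma\le Cn I$.

\step{I. Two uses of the covariance identity:}
In the notation of \eqref{eq:cov}, we have $\E[Fe^{\ii G}]=\E[Te^{\ii G}]$, where
\[
T=\int_0^1\!\!\int\E[D_xF(\eta^a)\mid\eta]\,\big(e^{\ii D_xG(\eta)}-1\big)\,\mu(dx)\,da .
\]
Expanding the exponential gives $\E T=\ii\Cov(F,G)+O(n|u|^2)$. Now apply \eqref{eq:cov} to $T$ and $e^{\ii G}$, using a resampling $\tilde\eta^b$ which is conditionally independent of $\eta^a$ given $\eta$. A point $y$ added to $\eta$ survives in $\eta^a$ with probability $a$. Writing $\eta_y=\eta\cup\{y\}$, we get
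\begin{equation}
\label{eq:twice}
\E[Te^{\ii G}]-\phi(u)\E T=\int_0^1\!\!\int_0^1\!\!\iint\E\big[R\,e^{\ii G(\tilde\eta^b)}\big]\,\mu(dx)\mu(dy)\,da\,db,
\end{equation}
where
\begin{align*}
R=\big(e^{\ii D_yG(\tilde\eta^b)}-1\big)\Big[&D_xF(\eta^a)\big(e^{\ii D_xG(\eta_y)}-e^{\ii D_xG(\eta)}\big)\\
&+a\,D^2_{xy}F(\eta^a)\big(e^{\ii D_xG(\eta_y)}-1\big)\Big].
\end{align*}
Let $\hat w_x=w_x(\eta\cup\eta^a\cup\tilde\eta^b)$. Since $D^2_{xy}N=0$,
\[
|R|\le C|u|^2(\hat w_x^{2d}+\hat w_y^{2d})\big(|D^2_{xy}\beta(\eta)|+|D^2_{xy}\beta(\eta^a)|\big).
\]
The union of the three processes is obtained from $\eta$, and also from $\eta^a$, by adding an independent Poisson process of intensity at most $2\mu$. Integrating this out and using the symmetry in $x$ and $y$ gives
\begin{equation}
\label{eq:R}
\iint\E|R|\,\mu(dx)\mu(dy)\le C\Gamma|u|^2,\qquad \|R\|_2\le C|u|^2 .
\end{equation}

\step{II. Smoothing:}
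Call one of the balls $B_z(5)$ in the definition of admissibility \emph{free} if it contains neither $x$ nor $y$, and none of the three processes has a point in $B_z(5)\setminus B_z(2)$. By independence, the number $\nu$ of free balls satisfies $\P\{\nu<cn\}\le Ce^{-cn}$. Condition on the set of free balls and on everything outside their cores $B_z(2)$. Betti numbers add over components, so this determines $R$, and the cores make independent contributions to $(\beta,N)(\tilde\eta^b)$.

For $k\ge1$, each contribution takes each of the values $(0,0)$, $(0,1)$ and $(1,k+2)$ with probability at least $c$. For the last value, put one point near each vertex of a regular $(k+1)$-simplex of circumradius slightly above $1$. For $k=0$, use the values $(0,0)$, $(1,1)$ and $(1,2)$. In both cases the non-zero values form a basis of $\mZ^2$, so each contribution has characteristic function of modulus at most $e^{-c|u|^2}$ on $[-\pi,\pi]^2$. Thus
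\[
\big|\E[Re^{\ii G(\tilde\eta^b)}]\big|\le e^{-cn|u|^2}\E|R|+Ce^{-cn}\|R\|_2 .
\]
The same conditioning, for $\eta$ alone and without $x$ and $y$, gives $|\phi(u)|\le Ce^{-cn|u|^2}$ and $\Sigma\ge cnI$. The latter implies $\tau^2\ge cn$. With \eqref{eq:twice} and \eqref{eq:R}, we conclude that
\begin{equation}
\label{eq:ode}
|\nabla\phi(u)+\phi(u)\Sigma u|\le C\Gamma|u|^2e^{-cn|u|^2},\qquad u\in[-\pi,\pi]^2 .
\end{equation}

\step{III. Inversion:}
In the Poisson case let $\psi(t)=\phi(t,0)$ and $v=\sigma$. In the binomial case let $v=\tau$ and
\[
\psi(t)=\E e^{\ii t(\beta(\cX_n)-\E\beta(\eta))}=\frac1{2\pi\P\{N=n\}}\int_{-\pi}^\pi\phi(t,s)\,ds .
\]
In both cases
\begin{equation}
\label{eq:ode1}
|\psi'(t)+v^2t\psi(t)|\le C\Gamma n^{-1}e^{-cnt^2},\qquad|t|\le\pi .
\end{equation}
In the Poisson case this is immediate from \eqref{eq:ode}. In the binomial case, \eqref{eq:ode} bounds $\partial_t\phi-n^{-1}\Sigma_{12}\partial_s\phi+\tau^2t\phi$. We integrate this over $s$, noting that $\partial_s\phi$ has integral zero by periodicity and that $\P\{N=n\}\ge cn^{-1/2}$.

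Solving \eqref{eq:ode1} gives $|\psi(t)-e^{-v^2t^2/2}|\le C\Gamma n^{-1}|t|e^{-cnt^2}$. Esseen's inequality \eqref{eq:esseen} now yields the upper bound, with centring at $\E\beta(\eta)$. At $t=0$, \eqref{eq:ode1} says that $|\E\beta(\cX_n)-\E\beta(\eta)|\le C\Gamma/n$, so recentring costs at most $C\Gamma n^{-3/2}$.

Finally, $\beta$ is integer valued. Its normalised distribution function is therefore constant on an interval of length $1/v\ge cn^{-1/2}$ containing the origin, which gives the lower bound.
\end{proof}

\begin{theorem}
\label{thm:average}
Let $d\ge2$ and $0\le k\le d-1$, and let $\mu$ be $\Lambda$-admissible. Then
\[
\int_1^2\Delta(t\mu)\,dt\le Cn^{-1/2}
\quad\text{and, for integer $n$,}\quad
\frac1n\sum_{j=n}^{2n-1}\Delta^*(j\mu/n)\le Cn^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $\E_t$ refer to the intensity $t\mu$, which is $2\Lambda$-admissible. Fix $x$ and put $g=w_x^{2d}D_x\beta$. For $|x-y|>2$, Lemma \ref{lem:top} gives $D_yg=w_x^{2d}|D^2_{xy}\beta|$. By \eqref{eq:russo},
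\[
\int_{|y-x|>2}\E_t\big[w_x^{2d}|D^2_{xy}\beta|\big]\,\mu(dy)\le\frac d{dt}\E_tg+C .
\]
Since $|\E_tg|\le C$, integrating over $t$ and $x$ gives $\int_1^2\Gamma(t\mu)\,dt\le Cn$.

If $t\le t'\le t+1/n$, the Poisson law at $t$ has density $e^{n(t'-t)}(t/t')^N\le e$ with respect to the law at $t'$, so $\Gamma(t\mu)\le e\Gamma(t'\mu)$. Hence also $n^{-1}\sum_j\Gamma(j\mu/n)\le Cn$. Both claims now follow from Lemma \ref{lem:BE}.
\end{proof}

\section{Components of random networks}
\label{sec:networks}

To dispense with the averaging we need an estimate for finite graphs. In this section constants are absolute unless they carry a subscript.

A \emph{network} $G$ is a finite multigraph together with a finite set $S$ of \emph{switches}, each edge being controlled by one switch. Let $E_s$ be the set of edges controlled by $s$. For $W\subset S$ put $|G|_W=\sum_{s\in W}|E_s|$, and let $|G|=|G|_S$. For $\omega\subset S$, let $K(\omega)$ be the number of components of the spanning subgraph with edge set $\bigcup_{s\in\omega}E_s$, and put $D_sK(\omega)=K(\omega\cup\{s\})-K(\omega\setminus\{s\})$. Let $\omega_p=\{s:U_s\le p\}$, where the $U_s$ are independent and uniform on $[0,1]$. We wish to bound
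\[
I(G,W)=\sum_{s\in W}\sum_{t\ne s}\E D_sD_tK(\omega_{1/2}).
\]

Order the edges. For $e\in E_s$, let $G_e(\omega)$ be the spanning subgraph formed by the edges controlled by $\omega\setminus\{s\}$ and the edges of $E_s$ preceding $e$. Let $\chi_e(\omega)$ indicate that the ends of $e$ are connected in $G_e(\omega)$. Then
\begin{equation}
\label{eq:chi}
D_sK=\sum_{e\in E_s}(\chi_e-1).
\end{equation}
In particular, $D_sD_tK\ge0$ for $s\ne t$.

\begin{lemma}
\label{lem:reduce}
Every network can be replaced by one with the same switches and the same functions $D_sD_tK$, $s\ne t$, in which each $s$ controls exactly $D_sK(S)-D_sK(\emptyset)$ edges.
\end{lemma}

\begin{proof}
Fix $s$. Choose $F_1\subset E_s$ to be a maximal forest in the graph obtained by contracting all edges outside $E_s$. Extend it to a maximal forest $F_2\subset E_s$ in the original graph. Then $|F_1|=-D_sK(S)$ and $|F_2|=-D_sK(\emptyset)$. Deleting $E_s\setminus F_2$ does not change $K$. Contracting $F_1$ subtracts $|F_1|\mathbf 1\{s\notin\omega\}$ from $K(\omega)$, which does not change $D_tK$ for $t\ne s$. Treat each switch in turn.
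\end{proof}

\subsection{Choosing a scale}

Given $L\ge1$, colour each half-edge green independently with probability $1-e^{-1/L}$. The half-edges of a component are all those at its vertices, whether or not their switches are on. The component is green if one of them is. Let $B_e(\omega)$ be the event that the ends of $e$ lie in distinct green components of $G_e(\omega)$, and put
\[
b_L(p)=\sum_e\P\{B_e(\omega_p)\}.
\]

\begin{lemma}
\label{lem:scale}
For each $\ep>0$ there is a constant $C_\ep$ with the following property. For every network and every $a_0\ge C_\ep$, there are integers $a\in[a_0,a_0^{C_\ep}]$ and $l\in[2a,3a)$ such that, with $\delta=2^{-20a}$, $L=2^l$ and $p_\pm=(1\pm\delta)/2$,
\[
|b_L(p_-)-b_L(p_+)|\le\ep\delta|G|,\qquad l\sqrt L\,b_L(p_+)\le\ep|G| .
\]
\end{lemma}

\begin{proof}
Assume $|G|\ge1$ and let $p\in[\frac14,\frac34]$. Pick a half-edge uniformly and \emph{search} the component of its vertex in $\omega_p$. That is, examine one at a time the half-edges at the vertices reached so far, reveal the switch of each, and cross the edge if the switch is on. Let $T$ be the number of half-edges of the component, and let
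\[
h_p=\sum_s\frac{\mathbf 1\{s\text{ is on}\}-p}{p(1-p)},
\]
the sum being over the distinct revealed switches, of which there are at most $T$. Then $h_p$ is the logarithmic derivative of the probability of the outcome of the search, and $|\partial_ph_p|\le CT$.

Put $g(T)=(1-e^{-T/L})/T\le\min(1/L,1/T)$. The expected number of green components is $2|G|\,\E_pg(T)$. Adding $e$ to $G_e(\omega)$ lowers the number of green components by the indicator of $B_e(\omega)$. Differentiating in $p$ therefore gives
\begin{equation}
\label{eq:akn}
b_L(p)=-2|G|\,\E_p[g(T)h_p].
\end{equation}

\step{I. A range of component sizes with little weight:}
Let $A_j=\{2^j\le T<2^{j+1}\}$ and $s_j(p)=\E_p[1+h_p^2/T;A_j]$. The event $A_j$ is decided by the first $2^{j+1}$ revealed switches, and the maximal Azuma inequality gives $\P_p\{A_j,\ h_p^2/T>x\}\le2e^{-cx}$. Hence
\begin{equation}
\label{eq:sj}
s_j(p)\le C\varphi(\P_p\{A_j\})\le C,\qquad\text{where }\varphi(x)=x\log(e/x).
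\end{equation}
On $[0,1]$ the function $\varphi$ is increasing, subadditive and at most $2\sqrt x$.

Write $\pi_j=\P_{1/2}\{A_j\}$. Considering separately the cases $\pi_j\ge(j+2)^{-4}$ and $\pi_j<(j+2)^{-4}$, we find $\varphi(\pi_j)\le C\pi_j\log(j+2)+2(j+2)^{-2}$. Since $\sum_j\pi_j=1$, it follows that
\[
\sum_{i\ge1}\frac1i\sum_{100^i\le j<100^{i+1}}\varphi(\pi_j)\le C .
\]
The harmonic series diverges. So, given $\gamma\in(0,1)$ and $a_0\ge100$, there is an $a=100^i\in[a_0,a_0^{C_\gamma}]$ with $\sum_{a\le j<100a}\varphi(\pi_j)\le\gamma$.

Let $\lambda\le a_0$ be a positive integer, and put $j_*=40a+\lambda$. Take $p\in[p_-,p_+]$ and $j<j_*$. Under $\P_{1/2}$, the likelihood ratio of $\P_p$ for the first $2^{j+1}$ revealed switches has variance at most $(1+\delta^2)^{2^{j+1}}-1\le C_\lambda\delta^22^j$. By Cauchy--Schwarz, $\P_p\{A_j\}\le\pi_j+C_\lambda\delta2^{j/2}\sqrt{\pi_j}$. Inserting this in \eqref{eq:sj} and summing a geometric series gives
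\begin{equation}
\label{eq:quiet}
\sum_{a\le j<j_*}s_j(p)\le C_\lambda\gamma^{1/4},\qquad p\in[p_-,p_+].
\end{equation}

\step{II. The two estimates:}
Let $l\in[2a,3a)$. Since $|h_p|\le\sqrt T(1+h_p^2/T)$, the outcomes with $T\ge2^{j_*}$ contribute at most $C\delta2^{-\lambda/2}|G|$ to \eqref{eq:akn} in absolute value. The contribution of the other outcomes has derivative
\[
-2|G|\,\E_p\big[g(T)(h_p^2+\partial_ph_p);\,T<2^{j_*}\big],
\]
whose modulus is at most $C|G|\sum_{j<j_*}\min(1,2^{j-l})s_j(p)$. By \eqref{eq:sj} and \eqref{eq:quiet},
\[
|b_L(p_-)-b_L(p_+)|\le\delta|G|\big(C2^{-\lambda/2}+C2^{-a}+C_\lambda\gamma^{1/4}\big).
\]
Next, \eqref{eq:akn} gives $\sqrt L\,b_L(p_+)\le C|G|\sum_j2^{-|j-l|/2}s_j(p_+)$. The sum of the right-hand side over the $a$ possible values of $l$ is at most $|G|(C2^{-a/2}+C_\lambda\gamma^{1/4})$. For one of these values, $l\sqrt L\,b_L(p_+)$ is therefore at most three times this bound. To finish, choose $\lambda$ large, then $\gamma$ small, and then $C_\ep$ large.
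\end{proof}

\subsection{Shrinkage}

Given $\delta$, write $\omega^\pm=\omega_{p_\pm}$. Call a switch \emph{live} if it lies in $\omega^+\setminus\omega^-$. Each switch is independently frozen on, live, or frozen off, with probabilities $p_-$, $\delta$ and $p_-$. Given these states, $\omega_{1/2}$ is uniform on the cube $\{\omega:\omega^-\subset\omega\subset\omega^+\}$.

Call an edge $e$ \emph{active} if $\chi_e(\omega^-)\ne\chi_e(\omega^+)$. Call a switch $s$ \emph{simple} if the restriction of $D_sK$ to the cube depends on at most one coordinate. For $e\in E_s$, neither property depends on $U_s$.

\begin{lemma}
\label{lem:shrink}
Let $M\ge3$, and suppose that every switch controls at most $M$ edges. Then there is a $\delta$ with $1\le\log(1/\delta)\le C(\log M)^C$ such that
\[
\sum_s\sum_{e\in E_s}\P\{e\text{ is active and $s$ is not simple}\}\le\delta|G|/4 .
\]
\end{lemma}

\begin{proof}
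Apply Lemma \ref{lem:scale} with a small absolute constant $\ep$ and with $a_0=\max(C',\log_2M)$, where $C'$ is large. Fix $e\in E_s$. Search $G_e(\omega^-)$ from one end of $e$ and then from the other, stopping each search as soon as it examines a green half-edge. Let $Q_e$ be the set of revealed switches, which does not include $s$. For integers $j\ge0$ we have $\P\{|Q_e|>2j\}\le2e^{-j/L}$.

The outcome of the two searches determines $\chi_e+\mathbf 1_{B_e}$. Indeed, either both searches find green and the sum is $1$, or a component which is not green has been found in full.

\step{I. No revealed switch is live:}
Let $X_e$ be the event that $e$ is active and $Q_e$ contains no live switch. Let $\tilde\omega$ agree with $\omega^-$ on $Q_e$ and with $\omega^+$ elsewhere. On $X_e$ we have $\tilde\omega=\omega^+$, so
\[
\P\{X_e\}\le\E[\chi_e(\tilde\omega)-\chi_e(\omega^-)]=\P\{B_e(\omega^-)\}-\P\{B_e(\tilde\omega)\}.
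\]
Let $H_e$ be the number of revealed switches found on minus the number found off. Given the colours, the law of $\tilde\omega$ has density $(p_-/p_+)^{H_e}\ge1-3\delta|H_e|$ with respect to the product law with parameter $p_+$. Consequently
\[
\sum_e\P\{X_e\}\le b_L(p_-)-b_L(p_+)+3\delta\sum_e\E_{p_+}\big[|H_e|;B_e\big],
\]
where in the last term the searches are run at parameter $p_+$.

With probability $1-O(L^{-4})$, at most $10lL$ switches are revealed, and the drift of $H_e$ over that many steps is at most $1$. By the maximal Azuma inequality, $\P_{p_+}\{|H_e|>Cl\sqrt L\}\le CL^{-4}$. Since also $\|H_e\|_2\le CL$, we get $\E_{p_+}[|H_e|;B_e]\le Cl\sqrt L\,\P_{p_+}\{B_e\}+C/L$. Lemma \ref{lem:scale} now gives
\begin{equation}
\label{eq:X}
\sum_e\P\{X_e\}\le C(\ep+1/L)\,\delta|G|\le\delta|G|/8 .
\end{equation}

\step{II. Some revealed switch is live:}
Call this event $Y_e$. Given $\omega^-$ and the colours, each switch is live with probability at most $2\delta$. So $\P\{Y_e\}\le C\delta L$, and with \eqref{eq:X} we get
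\begin{equation}
\label{eq:active}
\sum_e\P\{e\text{ is active}\}\le C\delta L|G| .
\end{equation}
Let $V_s$ be the event that $D_sK$ is not constant on the cube. By \eqref{eq:chi}, this means that some edge of $E_s$ is active.

Suppose that $Y_e$ holds and $s$ is not simple, and let $t$ be the first live switch revealed. Then $D_sK$ depends on a live coordinate other than $t$. Freezing $t$ in one of the two possible ways therefore gives an outcome in $V_s$. This change multiplies the probability by $p_-/\delta\ge1/(4\delta)$. The searches are unchanged until they reveal $t$, so $t$ still belongs to $Q_e$, and each new outcome arises from at most $|Q_e|$ old ones. Hence
\[
\P\{Y_e,\ s\text{ is not simple}\}\le4\delta\,\E\big[|Q_e|;V_s\big]\le C\delta L\sqrt{\P\{V_s\}} .
\]
By \eqref{eq:active}, $\sum_s|E_s|\P\{V_s\}\le CM\delta L|G|$. By Cauchy--Schwarz, the sum of the last display over all edges is at most
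\[
C\delta|G|\sqrt{\delta L^3M}\le C2^{-5a}\delta|G|\le\delta|G|/8 .
\]
Adding \eqref{eq:X} proves the lemma.
\end{proof}

\begin{theorem}
\label{thm:network}
For each $M\ge3$ there is a $\theta\in(0,1)$, with $1/\theta\le C(\log M)^C$, such that
\[
I(G,W)\le2^{1/\theta}\,|G|_W^{\theta}\,|G|^{1-\theta}
\]
for every network $G$ with at most $M$ edges per switch and every $W\subset S$.
\end{theorem}

\begin{proof}
Choose $\theta$ of the stated size so that $(4/\delta)^\theta\le2$ for all $\delta$ in the range of Lemma \ref{lem:shrink}. Fix $m$. Let $A$ be the smallest constant which can replace $2^{1/\theta}$ for those networks in the theorem that have at most $m$ edges. It is finite, because $I(G,W)\le|G|_W|G|$. Take such a network, and its $\delta$ from Lemma \ref{lem:shrink}. Since $D_sD_tK$ does not depend on $U_s$ or $U_t$,
\[
\delta^2I(G,W)=\E\sum_{s\in W\text{ live}}\ \sum_{t\ne s\text{ live}}D_sD_tK(\omega_{1/2}).
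\]
If $s$ or $t$ is simple, then $D_sD_tK$ is constant on the cube. Turning the live switches on one at a time shows that, for fixed $s$, these constants sum to at most $D_sK(\omega^+)-D_sK(\omega^-)\le|E_s|$. Such pairs therefore contribute at most $\delta|G|_W$.

Let $S'$ be the set of live switches which are not simple. For distinct $s,t\in S'$ and a simple live switch $u$, we have $D_uD_sD_tK=0$ on the cube. So the remaining pairs contribute $\E I(G',W\cap S')$, where $G'$ is obtained by contracting the edges controlled by $\omega^-$ and deleting all other edges not controlled by $S'$. By Lemma \ref{lem:reduce} and \eqref{eq:chi}, we may assume that each $s\in S'$ controls no more edges in $G'$ than it has active edges in $G$. Then $G'$ belongs to the class defining $A$, and
\[
\E|G'|_{W\cap S'}\le\delta|G|_W,\qquad\E|G'|\le\delta^2|G|/4,
\]
the second bound coming from Lemma \ref{lem:shrink}. By H\"older's inequality,
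\[
I(G,W)\le\Big(\frac1\delta+\frac A4\Big(\frac4\delta\Big)^{\theta}\Big)|G|_W^\theta|G|^{1-\theta}
\le\Big(\frac{2^{1/\theta}}4+\frac A2\Big)|G|_W^\theta|G|^{1-\theta}.
\]
Thus $A\le2^{1/\theta}$, whatever the value of $m$.
\end{proof}

\begin{remark}
\label{rem:kappa}
Bond percolation with parameter $p$ on a finite graph with edge set $E$ is a mixture of networks with one edge per switch. To see this, make each edge a switch with probability $2\min(p,1-p)$, and delete the others if $p\le\frac12$ or contract them if $p>\frac12$. The theorem then gives
\[
0\le\frac{d^2}{dp^2}\E_pK\le\frac{C|E|}{\min(p,1-p)} .
\]
Hence the number of clusters per vertex on $\mZ^d$ has a locally Lipschitz derivative on $(0,1)$. In \cite{AKN} this function was shown to be $C^1$, and to be $C^2$ under a moment hypothesis on finite clusters; see also \cite[Section 1.4]{Hut2}.
\end{remark}

\section{Poisson and binomial point processes}
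\label{sec:main}

\subsection{Berry--Esseen Theorem}

\begin{lemma}
\label{lem:Gamma}
If $k\in\{0,d-1\}$ and $\mu$ is $\Lambda$-admissible, then $\Gamma(\mu)\le Cn$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top} and symmetry, $\Gamma(\mu)\le Cn+2\sum_{j\ge1}j^{2d}\Gamma_j$, where
\[
\Gamma_j=\iint_{|x-y|>2}\E\big[D^2_{xy}\beta(\eta);\ w_x(\eta)=j,\ w_y(\eta)\le j\big]\,\mu(dx)\mu(dy).
\]
Fix $j$. Let $\xi$ and $\zeta$ be independent Poisson processes with intensities $(1-\frac1{2j})\mu$ and $\mu/j$. Toss a fair coin for each point of $\zeta$, and let $\eta$ consist of $\xi$ and the points showing heads. Let $S$ be the set of $x\in\zeta$ which have no other point of $\zeta$ in $B_x(2)$ and satisfy $w_x(\xi)\le j$. Let $W\subset S$ consist of those with $w_x(\xi)=j$. The balls $B_x(1)$, $x\in S$, are disjoint.

Condition on $\xi$, on $\zeta$ and on the coins outside $S$, and let $O=\cC_B(\eta\setminus S,1)$. We claim that $\beta(\eta)$, as a function of the remaining coins, differs by an affine function from the component count of a network with switches $S$.

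For $k=0$, the vertices are the components of $O$ and the points of $S$. The switch $x$ is on when $x\in\eta$, and it controls one edge from $x$ to each component met by $B_x(1)$.

For $k=d-1$, the switch $x$ is on when $x\notin\eta$. The vertices are the components of $V=\mR^d\setminus(O\cup\cC_B(S,1))$ and those of the sets $B_x(1)\setminus O$, $x\in S$. There are finitely many, since these sets are semialgebraic. Join a component of $B_x(1)\setminus O$ to a component of $V$, by an edge controlled by $x$, if their union is connected.

In each case the components of the graph correspond to the occupied, respectively vacant, components, except that each switch which is off leaves a fixed number of isolated vertices. This proves the claim.

For $x\in S$ we have $|D_x\beta|\le j^d$, whatever the coins. By Lemma \ref{lem:reduce} we may therefore apply Theorem \ref{thm:network} with $M=3j^d$; call its exponent $\theta_j$. Poisson tails give $\E|W|\le Ce^{-j}n$, and $\E|S|\le n$. By H\"older's inequality,
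\[
\E\sum_{x\in W}\sum_{y\in S\setminus\{x\}}D^2_{xy}\beta(\eta\setminus\{x,y\})\le Cj^d\,2^{1/\theta_j}e^{-j\theta_j}\,n .
\]
By the Mecke formula \eqref{eq:mecke}, the left-hand side equals $j^{-2}$ times the integral defining $\Gamma_j$, with the added requirement that $\zeta$ has no point in $B_x(2)\cup B_y(2)$. Given $\eta$ with $w_x,w_y\le j$, this requirement has probability at least $(1-\frac1{2j})^{2j}e^{-C}\ge c$. Thus $\Gamma_j\le Cj^{d+2}2^{1/\theta_j}e^{-j\theta_j}n$. Since $1/\theta_j$ is at most polylogarithmic in $j$, we obtain $\sum_jj^{2d}\Gamma_j\le Cn$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $0\le k\le d-1$, and suppose that $d\le3$ or $k\in\{0,d-1\}$. There are constants $c,C>0$, depending only on $d$ and $\Lambda$, such that every $\Lambda$-admissible measure $\mu$ of mass $n$ satisfies
\[
cn^{-1/2}\le\Delta(\mu)\le Cn^{-1/2}
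\quad\text{and, for integer $n$,}\quad
cn^{-1/2}\le\Delta^*(\mu)\le Cn^{-1/2}.
\]
In particular, let $r\in(0,\infty)$, let $\{B_n\}$ satisfy {\rm(A)} and {\rm(C)}, and let $\cP$ be a unit intensity Poisson process. Then these bounds hold for all large $n$, with constants depending only on $d$ and $r$, both for $\beta_k(\cC(\cP\cap B_n,r))$ and for the complex on $n$ independent uniform points of $B_n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:BE} it suffices to show that $\Gamma(\mu)\le Cn$. For $k\in\{0,d-1\}$ this is Lemma \ref{lem:Gamma}. The only other case is $d=3$, $k=1$, which follows from these by the last part of Lemma \ref{lem:top}.
\end{proof}

\subsection{The remaining Betti numbers}

We now show that the hypothesis on $(d,k)$ in Theorem \ref{thm:main} cannot be weakened. The rank of a random set of columns of a matrix with $m$ columns can have third cumulant of order $m^{3/2}$. From dimension four onwards, such a matrix can be realised in homology within the smaller volume $m^{4/3+o(1)}$.

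\begin{lemma}
\label{lem:realise}
Let $2\le i\le d-2$. Let $H$ be a non-negative integer matrix with $m$ columns and at most $m$ rows, whose row and column sums are at most an integer $b\ge1$. There is a cubical set $A\subset\mR^d$ of dimension less than $d$, contained in a lattice box with at most $C_d\,bm^{4/3}$ lattice points, which has parallel maximal $i$-faces $\sigma_1,\dots,\sigma_m$ with the following property. If $z_j$ is the coefficient of $\sigma_j$ in $z\in H_i(A)$, then the image of $z\mapsto(z_1,\dots,z_m)$ is $\ker H\subset\mF^m$.
\end{lemma}

\begin{proof}
First let $d=4$ and $i=2$. Take an even $L\le Cm^{1/3}$ with $L^3\ge2m$, and put a register at each site of the grid $\{1,\dots,L\}^3$. Reserve a register $x_a$ for each row of $H$ and a register $y_j$ for each column. We want to add $x_a$ to $y_j$ exactly $H_{aj}$ times. By K\"onig's edge colouring theorem, these additions split into $b$ matchings. For each matching, permute the registers so that matched pairs are horizontal neighbours, and then add. By the routing theorem in Appendix A, the whole computation takes $O(bL)$ rounds of disjoint exchanges or additions between neighbours.

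Magnify the grid by a large constant. Represent each register by a horizontal unit square loop in $\mR^3$, oriented anticlockwise, and regard the fourth coordinate as time. A loop at rest traces out a cylinder. At an integer time, a horizontal rectangular loop may be moved by inserting, in that time slice, a vertical tube or a horizontal annulus which joins it to its new position and avoids the other loops. A sideways shift is achieved by enlarging a loop and shrinking it again, at a height not used by its neighbour. Boundedly many such moves exchange two neighbouring loops within their two grid cells.

To add a loop $\alpha$ to its neighbour $\alpha'$, insert the horizontal pair of pants bounded by $\alpha$, $\alpha'$ and a rectangle $\alpha''$ surrounding both. Let $\alpha$ and $\alpha''$ continue in time, and move $\alpha''$ to the position of $\alpha'$. In homology, $[\alpha'']=[\alpha]+[\alpha']$.

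Let $Y$ be the cubical set traced out by the computation, beginning and ending with a period of rest. Up to homotopy, attaching an annulus along one boundary circle changes nothing, and attaching a pair of pants along two boundary circles attaches an arc. So the initial loops $x_a,y_j$ are independent in $H_1(Y)$. The final loop of register $y_j$ has class $[y_j]+\sum_aH_{aj}[x_a]$. Fill this final loop with a square $\sigma_j$, and also fill each initial loop $y_j$. The resulting set $A$ has a $2$-cycle with coefficients $z_j$ precisely when $\sum_jz_j([y_j]+\sum_aH_{aj}[x_a])$ lies in the span of the $[y_j]$, that is, when $Hz=0$. It lies in a box with $O(bL^4)$ lattice points.

To pass from $(d,i)$ to $(d+1,i)$, use $A\times\{0\}$. To pass to $(d+1,i+1)$, use $(A\times[0,1])\cup(Q\times\{0,1\})$, where $Q$ is the box containing $A$, with the faces $\sigma_j\times[0,1]$. Since $Q$ is contractible, a chain $z\times[0,1]$ can be completed to a cycle by chains in $Q\times\{0,1\}$ exactly when $z$ is a cycle.
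\end{proof}

\begin{theorem}
\label{thm:counter}
Let $d\ge4$ and $1\le k\le d-2$. For every sufficiently large $r$ there are windows $\{B_n\}$ satisfying {\rm(A)--(D)} such that, along a subsequence, the Kolmogorov distance between the standardised variable $\beta_k(\cC(\cP\cap B_n,r))$ and the standard normal law is at least $n^{-3/8-o(1)}$.
\end{theorem}

\begin{proof}
Put $i=\max(k,2)$, so that $i\in\{k,k+1\}$ and $2\le i\le d-2$. Let $m$ be large, and let $A$ be given by Lemma \ref{lem:realise} with $b=\lceil\log^3m\rceil$. The matrix $H$ will be chosen in Step III. We write $\|\cdot\|$ for the maximum norm and $\kappa_3$ for the third cumulant.

\step{I. Thickening, except at $m$ weak points:}
Let $\ell=4\lceil\log^3m\rceil$, and let $o_j$ be the centre of $\ell\sigma_j$. Write points near $o_j$ as $o_j+(y,y')$, with $y\in\mR^i$ parallel to $\sigma_j$. Define the cubical set
\[
X=\big(\ell A+[-\tfrac\ell4,\tfrac\ell4]^d\big)\setminus\bigcup_j\big\{o_j+(y,y'):\ \|y\|<\tfrac\ell4,\ \lfloor\|y\|\rfloor<\|y'\|\le\tfrac\ell4\big\}.
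\]
Since the $\sigma_j$ are maximal, $X$ looks the same within distance $\ell/4$ of each $o_j$, whatever $A$ may be.

Apply to each coordinate the map which collapses $[a\ell-\ell/4,a\ell+\ell/4]$ to $a\ell$, for $a\in\mZ$, and is linear in between. Near $o_j$ this increases $\|y\|$ and decreases $\|y'\|$. The straight-line homotopy to this map therefore preserves both $X$ and $\ell A$, and it carries $X$ into $\ell A$. So $\ell A\hookrightarrow X$ is a homotopy equivalence.

Let $h=1/(100d)$, and call the points of $S=X\cap h\mZ^d$ \emph{sites}. Their number is at most $m^{4/3+o(1)}$. Choose $\varrho\in[\frac15,\frac14]$ which is not the radius of the smallest ball enclosing any subset of $h\mZ^d$. Put $\Sigma=\cC(S,\varrho)$ and $U=\cC_B(S,\varrho)$. By Lemma \ref{lem:balls}, inclusion identifies $H_*(\ell A)$ with $H_*(U)=H_*(\Sigma)$.

By the choice of $\varrho$, there is an $\iota=\iota(d)\in(0,h/2)$ such that points lying within $\iota$ of sites span a \Cech simplex of radius $\varrho$ exactly when those sites do. Define
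\[
\Omega_m=(r/\varrho)\,S^{(\iota)},
\]
a union of $|S|$ disjoint balls. Call a site empty if its ball contains no point of $\cP$. Sites are empty independently with probability $\ep=\exp(-c_dr^d)$, which is small when $r$ is large. Extra points in a ball only duplicate a vertex. So $\cC(\cP\cap\Omega_m,r)$ is homotopy equivalent to the subcomplex $\Sigma'\subset\Sigma$ induced by the non-empty sites.

\step{II. The effect of the empty sites:}
Join empty sites at Euclidean distance at most $2\varrho$, and call the resulting components \emph{defects}. A defect is \emph{small} if it has at most $\log^2m$ sites. At most $C^t$ connected sets of $t$ sites contain a given site. So for large $r$ all defects are small, with probability $1-O(m^{-100})$.

For a defect $\gamma$, let $\Sigma_\gamma$ and $U_\gamma$ be the complex and the union of balls on $S\setminus\gamma$. No simplex meets two defects, so $H_*(\Sigma,\Sigma')=\bigoplus_\gamma H_*(\Sigma,\Sigma_\gamma)$. The long exact sequence of the pair gives
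\begin{equation}
\label{eq:les}
\beta_k(\Sigma')=\beta_k(\Sigma)+\sum_\gamma\dim H_{k+1}(\Sigma,\Sigma_\gamma)-\rk\pi_k-\rk\pi_{k+1},
\end{equation}
where $\pi_q$ has the components $\pi_{q,\gamma}:H_q(U)\to H_q(U,U_\gamma)$. In the rest of this step distances are in the maximum norm. Note that $U_\gamma\supset X\setminus\gamma^+$, where $\gamma^+$ is the set of points within distance $1$ of $\gamma$.

Suppose first that $\gamma$ is small, has $t$ sites, and lies at distance at least $20t$ from every $o_j$. The set $\gamma^+$ fits in a cube of side $3t$. So there is a $v\in\{0,4t\}^d$ such that no point of $\gamma^+-v$ has a coordinate in $\ell\mZ$. As $\dim A<d$, the set $\gamma^+-v$ misses $\ell A$. Take a continuous $\vartheta:\mR^d\to[0,1]$ which equals $1$ within distance $5t$ of $\gamma$ and $0$ beyond distance $6t$. Consider the homotopy $x\mapsto x+s\vartheta(x)v$, $0\le s\le1$, of $\ell A$. Points that move stay within $4t$ of $\ell A$ and at least $10t$ from each $o_j$, and so they stay in $X$. At $s=1$ the image misses $\gamma^+$. Hence $H_*(U_\gamma)\to H_*(U)$ is onto, and $\pi_{q,\gamma}=0$ for all $q$.

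Any other small defect lies within $21\log^2m$ of a single $o_j$. Then $U_\gamma$ contains the set $A_j$ obtained from $\ell A$ by removing the relative interior of $\ell\sigma_j$. So $\pi_{q,\gamma}$ factors through $H_q(\ell A,A_j)$. It therefore vanishes for $q\ne i$, while $\pi_{i,\gamma}(z)=z_j\alpha_\gamma$, where $\alpha_\gamma$ is the class of $\ell\sigma_j$ in $H_i(U,U_\gamma)$.

Say that $j$ is \emph{broken} if $\alpha_\gamma\ne0$ for some such defect, and let $J$ be the set of unbroken indices. By excision, whether $j$ is broken depends only on the sites in the cube $Q_j$ of radius $30\log^2m$ about $o_j$, through a rule which depends on neither $j$ nor $A$. So the events $\{j\in J\}$ are independent, and have a common probability $p=p(m,r)$ which does not depend on $H$.

For large $r$ we have $1-p\le\sum_{t\ge1}Ct^d(C\ep)^t\le\frac12$. On the other hand, with probability at least $c(r)>0$ the sites within distance $\frac34$ of $o_j$ form a defect $\gamma$. In that case $U_\gamma\cap Q_j$ misses $\{y=0\}$, and projection to $y$ sends $\alpha_\gamma$ to a generator of $H_i(\mR^i,\mR^i\setminus\{0\})$. Thus $\frac12\le p\le1-c(r)$.

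Let $H_J$ consist of the columns of $H$ indexed by $J$. When all defects are small, Lemma \ref{lem:realise} gives $\rk\pi_i=\dim\ker H-\dim\ker H_J$, and the other rank in \eqref{eq:les} is zero. So in that case $\beta_k(\Sigma')$ differs by a constant from
\[
F=Y+\dim\ker H_J,\qquad\text{where }Y=\sum_{\gamma\text{ small}}\dim H_{k+1}(\Sigma,\Sigma_\gamma).
\]
Both variables are $O(|S|)$, and so $\kappa_3(\beta_k(\Sigma'))=\kappa_3(F)+o(1)$.

\step{III. The third cumulant:}
Now choose $H$ by Lemma \ref{lem:matrix}, for this value of $p$. Sharing each term of $Y$ equally among the sites of its defect writes $Y$ as a sum of bounded variables $Y_s$, $s\in S$. Each $Y_s$ depends only on the sites within $\log^2m$ of $s$. Given $J$, the configurations in the cubes $Q_j$ and at the remaining sites are independent. So the $Y_s$ are conditionally dependent only over distances $O(\log^2m)$, which are much smaller than $\ell$.

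It follows that each conditional mean or covariance of the $Y_s$ involves at most one event $\{j\in J\}$, and in the same way for every $j$. Hence $\E[Y\mid J]$ and $\Var(Y\mid J)$ are affine functions of $|J|$, with slopes of modulus at most $m^{o(1)}$. Also $|\kappa_3(Y\mid J)|\le m^{4/3+o(1)}$. In the identity
\[
\kappa_3(F)=\kappa_3(\E[F\mid J])+3\Cov\big(\E[F\mid J],\Var(F\mid J)\big)+\E\kappa_3(F\mid J),
\]
the last two terms are therefore $o(m^{3/2})$.

Let $Z_m$ be $|J|$ standardised. By Lemma \ref{lem:matrix}, up to a constant and an error bounded in $L^3$,
\[
\E[F\mid J]=\tfrac12\sqrt{mp(1-p)}\,\big(|Z_m|+\lambda Z_m\big),\qquad|\lambda|\le m^{o(1)}.
\]
The third cumulant of $|Z_m|+\lambda Z_m$ is a cubic polynomial in $\lambda$, with leading coefficient $\kappa_3(Z_m)=O(m^{-1/2})$. Let $Z$ be standard normal. The coefficients of $1$, $\lambda$ and $\lambda^2$ converge respectively to
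\[
\kappa_3(|Z|)=\sqrt{2/\pi}\,(4/\pi-1)>0,\qquad0,\qquad3\Cov(|Z|,Z^2)=3\sqrt{2/\pi}>0 .
\]
Thus, for all large $m$,
\begin{equation}
\label{eq:k3}
\kappa_3\big(\beta_k(\cC(\cP\cap\Omega_m,r))\big)\ge c\,m^{3/2}.
\end{equation}

\step{IV. The windows:}
Take an integer $n=m^{4/3+o(1)}$ with $n\ge|S|\log m$. Consider the cube of volume $n-|\Omega_m|$ centred at the origin. At distance just over $2r$ from it, add either a translate of $\Omega_m$, or the same $|S|$ balls placed in a row with gaps of $3r$. The second addition contributes nothing to $\beta_k$. Cumulants of independent variables add, so by \eqref{eq:k3} one of the two choices gives a window $B_n$ whose Betti number has $|\kappa_3|\ge cm^{3/2}/2=n^{9/8-o(1)}$. Do this along a rapidly increasing sequence of $m$, and use centred cubes for all other $n$. Conditions (A)--(D) hold, with (C) following from $|S|=o(n)$.

Let $\hat\beta$ be the standardised Betti number, and $\Delta$ its distance from the normal law. The variance has order $n$ by Lemma \ref{lem:BE}, so $|\E\hat\beta^3|\ge n^{-3/8-o(1)}$ along our subsequence. Reveal $\cP$ successively in the $O(n)$ unit cubes meeting $B_n$. By Lemma \ref{lem:top} the martingale differences have bounded moments, so Burkholder's inequality bounds every moment of $\hat\beta$. Therefore, for all $x,q\ge1$,
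\[
|\E\hat\beta^3|\le\int3t^2\,|\P\{\hat\beta\le t\}-\Phi(t)|\,dt\le2x^3\Delta+C_qx^{-q}.
\]
Taking $x$ to be an arbitrarily small power of $n$, and then $q$ large, gives $\Delta\ge n^{-3/8-o(1)}$.
\end{proof}

\section{Appendices}

\subsection{Appendix A}

We state here the quoted results. Let $\eta$ be a Poisson process with finite diffuse intensity measure $\mu$. Let $\eta^a$ be obtained by keeping each point of $\eta$ with probability $a$ and adding an independent Poisson process of intensity $(1-a)\mu$. For functionals bounded by a polynomial in the number of points,
\begin{align}
\E[FG]-\E F\,\E G&=\int_0^1\!\!\int\E[D_xF(\eta^a)\,D_xG(\eta)]\,\mu(dx)\,da,\label{eq:cov}\\
\frac d{dt}\E_{t\mu}F&=\int\E_{t\mu}D_xF\,\mu(dx),\label{eq:russo}\\
\E\sum_{x\ne y\in\eta}F(x,y,\eta\setminus\{x,y\})&=\iint\E F(x,y,\eta)\,\mu(dx)\mu(dy).\label{eq:mecke}
\end{align}
See \cite[Chapters 20, 19 and 4]{LP}, respectively.

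Esseen's inequality \cite[Section XVI.3]{Feller} implies that, if $Y$ has characteristic function $\psi$ and $v>0$, then
\begin{equation}
\label{eq:esseen}
\sup_t|\P\{Y\le tv\}-\Phi(t)|\le C\int_{-\pi}^\pi\frac{|\psi(t)-e^{-v^2t^2/2}|}{|t|}\,dt+\frac Cv .
\end{equation}

The routing theorem says that every permutation of $\{1,\dots,L\}^3$ is a product of $O(L)$ rounds of disjoint exchanges of neighbours. It follows from the bounds of Alon, Chung and Graham \cite{ACG} for paths and for Cartesian products.

\subsection{Appendix B}

The first lemma is a variant of results on sparse random matrices in \cite{BKW}.

\begin{lemma}
\label{lem:matrix}
Let $m$ be large and $p\in[\frac12,1]$, and let $J$ contain each of $1,\dots,m$ independently with probability $p$. There is a non-negative integer matrix $H$, with $m_0=\lfloor pm\rfloor$ rows, $m$ columns, and row and column sums at most $\log^3m$, such that
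\[
R=\dim\ker H_J-(|J|-m_0)_+
\]
is non-negative and satisfies $\E2^R\le8$.
\end{lemma}

\begin{proof}
Non-negativity is automatic. It suffices to work over the prime field $\mF_q$, where $q$ is the characteristic of $\mF$. In characteristic zero take $q=2$, since reduction modulo $2$ cannot increase the rank.

Independently, let each entry be uniform on $\{0,\dots,q-1\}$ with probability $\alpha=(\log^2m)/m$, and zero otherwise. A vector with $w$ non-zero entries lies in the kernel with probability
\[
\big(q^{-1}+(1-q^{-1})(1-\alpha)^w\big)^{m_0}.
\]
For $w\ge2m/\log m$ this is at most $2q^{-m_0}$. For smaller $w\ge1$ it is at most $\exp(-cm\min(1,\alpha w))$, and there are at most $(eqm/w)^w$ such vectors, so these $w$ contribute $o(1)$ in total. Thus, for each fixed $J$, the expected size of $\ker H_J$ is at most $2+2q^{|J|-m_0}$. It follows that $q^R$ has mean at most $4$ over $H$ and $J$. By Markov's inequality, $\E[q^R\mid H]\le8$ with probability at least $\frac12$. By Chernoff's bound, the row and column sums are as required with probability tending to one.
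\end{proof}

The second is a reconstruction lemma of the kind found in \cite{NSW}, here for cubical sets.

\begin{lemma}
\label{lem:balls}
Let $X\subset\mR^d$ be a cubical set, $h=1/(100d)$, $S=X\cap h\mZ^d$ and $\varrho\in[\frac15,\frac14]$. Then the inclusion of $X$ in $U=\cC_B(S,\varrho)$ induces an isomorphism in homology.
\end{lemma}

\begin{proof}
We have $X^{(\varrho/2)}\subset U\subset X^{(\varrho)}$. For $s\le\frac14$, the inclusion $X\hookrightarrow X^{(s)}$ is a homotopy equivalence, as one sees by collapsing the intervals $[a-\frac14,a+\frac14]$, $a\in\mZ$, in each coordinate. This gives injectivity. For surjectivity it suffices to deform $U$, within itself, into $X^{(\varrho/2)}$.

Use the flow $\dot x_j=-\sin(2\pi x_j)$. Let $s$ be a point of $S$ nearest to $x$, and suppose that $\varrho/2\le|x-s|\le\varrho$. If $s_j\in\mZ$, then $(x_j-s_j)\dot x_j\le-4(x_j-s_j)^2$. If $s_j\notin\mZ$, then both lattice neighbours of $s$ in direction $j$ lie in $S$, so $|x_j-s_j|\le h/2$. Hence
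\[
\langle x-s,\dot x\rangle\le-4|x-s|^2+2dh\le-\tfrac1{50}.
\]
The distance to $S$ thus decreases at a uniform rate until it reaches $\varrho/2$, as required.
\end{proof}

\end{document}
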